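\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\bel}{\mathsf{below}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\md}{\mathit{mid}}
\newcommand{\hi}{\mathit{hi}}

\title{Existential definability over the subword ordering\\ without constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider existential first-order formulas over the (scattered) subword ordering in the pure logic, where no word can be named. For three or more letters, Baumann, Ganardi, Thinniyam, and Zetzsche determined the expressive power of every other $\Sigma_i$-fragment, with or without constants. For this one, all their examples of definable languages were regular, and they asked whether an undecidable language is definable.

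We answer this question positively for every alphabet with at least two letters, and we determine the definable languages up to finite-state padding. A nonempty language is the preimage of a definable language under a padding if and only if it is recursively enumerable and the words outside it have boundedly many letter alternations. Every nontrivial recursively enumerable many-one degree contains a definable language. We also determine the two-sided quotients of Boolean combinations of definable languages. The proofs rest on a rigidity theorem for order embeddings, which lets a formula recover all constants from its single free variable.
\end{abstract}

\section{Introduction}

\subsection*{The subword ordering}
We write $u\sub v$ if erasing some letters of $v$ yields $u$. Over a finite alphabet this is a well-quasi-ordering~\cite{Higman}, a fact that underlies the verification of lossy channel systems~\cite{AJ}. Such applications lead to the question of what constraints built from $\sub$ can express.

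\subsection*{First-order logic over subwords}
Two structures have been studied: the \emph{pure} structure $(A^*,\sub)$, and its expansion by a constant for each word. Kuske~\cite{Kuske} proved that the existential theory of the pure structure is decidable. Karandikar and Schnoebelen~\cite{KS} showed that it is $\mathsf{NP}$-complete and that the $\Sigma_2$-theory is undecidable. With constants, Halfon, Schnoebelen, and Zetzsche~\cite{HSZ} proved undecidability already for existential formulas over two letters.

Concerning definability, Kudinov, Selivanov, and Yartseva~\cite{KSY} showed that full first-order logic over the pure structure captures the automorphism-invariant arithmetical relations. Baumann, Ganardi, Thinniyam, and Zetzsche~\cite{BGTZ} refined this level by level for $|A|\ge3$. With constants, $\Sigma_i$ captures $\Sigma^0_i$ for every $i\ge1$. Without constants, $\Sigma_i$ captures the invariant relations in $\Sigma^0_i$ for every $i\ge2$.

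\subsection*{Existential formulas without constants}
The fragment missing from this list is pure $\Sigma_1$. It defines undecidable \emph{binary} relations, because a second free variable can play the role of a constant~\cite[Observation~2.5]{BGTZ}. For \emph{languages} this device is unavailable. Whether an undecidable language is definable is posed as an open problem in~\cite[Section~5]{BGTZ}, where the authors report that all the examples they found are regular.

There are reasons to expect the fragment to be weak. Its formulas are preserved by every order embedding of $A^*$ into itself, for instance by $w\mapsto aw$, by $w\mapsto ww$, and by doubling every $a$. So no satisfiable formula can force a variable to be the empty word or a letter. Any such information has to come from the free variable. That variable must also carry the input, so it is arbitrarily long, and there is arbitrarily much room below it for unintended witnesses.

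\subsection*{Contribution}
Let $|A|\ge2$. We show that the pure existential fragment defines undecidable languages, and we identify the only obstruction that survives finite-state padding. A satisfiable formula holds for all words with sufficiently many alternations. Conversely, every recursively enumerable language that contains all such words becomes the preimage of a definable language once a suitable transducer inserts some letters (Theorem~\ref{thm:padding}).

Behind this is an exact statement that involves no padding (Theorem~\ref{thm:pattern}). Consider the words $u_0a_1^{n_1}u_1\cdots a_k^{n_k}u_k$ with large exponents, where $u_0$ and $u_k$ are fixed and sufficiently rich. On these words, formulas without constants are as expressive as formulas with constants, up to automorphisms. As consequences, we describe the Boolean closure of the fragment up to quotients, and we show that equivalence of formulas with one free variable is $\Pi^0_2$-complete.

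Along the way, we sharpen the single-constant theorems of~\cite{HSZ,BGTZ}, which use a specially chosen long word. Any word with three occurrences of each letter can replace all constants, up to the automorphisms that fix it. The number three is optimal.

\subsection*{Key ingredients}
Our formula guesses an isomorphic copy of the poset of all words up to some length, and it requires part of this copy to lie below $x$. We must show that the copy is the genuine one.

Take $A=\{a,b\}$ and $x=Wa^nW$ with $W=ba^3b^2$. The subwords of $x$ are covered by finitely many families $ua^*v$, which we call \emph{faces}. We first prove that any copy permutes the faces. We do not need to identify the permutation: by composing several copies, we can make it trivial. Now $W$ lies below both faces $Wa^*$ and $a^*W$, and only finitely many words outside $a^*$ have this property. The composition permutes these words, so it preserves the length of $W$. Finally, preserving the length of $W$ forces a copy to be an automorphism on short words. For several long blocks, we combine this argument with the order-dimension argument of Dushnik and Miller~\cite{DM}.

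Once the constants are recovered, we use the definability results of~\cite{HSZ,BGTZ} as black boxes. Replacing constants by variables that are determined up to an automorphism is an idea from~\cite{KS,BGTZ}, where the variables are determined with the help of universal quantifiers.

\section{Main results}\label{sec:results}

\subsection*{Subword logic}
Throughout, $A=\{c_1,\dots,c_s\}$ with $s\ge2$. A relation on $A^*$ is \emph{purely definable} if an existential formula defines it in $(A^*,\sub)$. It is \emph{definable with constants} if an existential formula defines it in $(A^*,\sub,(w)_{w\in A^*})$. In both cases it is recursively enumerable.

The automorphisms of $(A^*,\sub)$ are the morphisms and anti-morphisms of $A^*$ that permute $A$ (see~\cite{KSY} and~\cite[Section~2]{BGTZ}). We write $[R]$ for the closure of a relation $R$ under this finite group, acting on all coordinates at once. We call $R$ \emph{invariant} if $R=[R]$. Purely definable relations are invariant.

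A \emph{block} of a word is a maximal nonempty factor of the form $a^n$ with $a\in A$. A language is \emph{alternation-bounded} if the number of blocks of its words is bounded. We write $w\dn$ for the set of subwords of $w$. An \emph{order embedding} is a map between posets that preserves and reflects the order.

\subsection*{Expressiveness of the pure existential fragment}
A \emph{padding} is an injective function $\tau\colon A^*\to A^*$ that is computed by a (nondeterministic) finite-state transducer and satisfies $w\sub\tau(w)$ for all $w$.

\begin{thm}\label{thm:padding}
For a language $L\subseteq A^*$, the following are equivalent.
\begin{enumerate}
\item $L=\tau^{-1}(L')$ for a padding $\tau$ and a purely definable language $L'$.
\item $L$ is empty, or $L$ is recursively enumerable and $A^*\setminus L$ is alternation-bounded.
\end{enumerate}
\end{thm}

The padding cannot simply be dropped, even for invariant $L$. For example, $A^*\setminus\{cc\mid c\in A\}$ is not purely definable, since it is not preserved by $w\mapsto c_1w$.

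We now state the theorem from which Theorem~\ref{thm:padding} is derived. A \emph{pattern with $k$ stars}, where $k\ge0$, is an expression
\[ P=u_0\,a_1^*\,u_1\cdots a_k^*\,u_k\qquad(u_i\in A^*,\ a_i\in A). \]
For $n\in\N^k$ we put $P(n)=u_0a_1^{n_1}u_1\cdots a_k^{n_k}u_k$. We require that the displayed factors $a_i^{n_i}$ are blocks of $P(n)$ whenever all $n_i$ are positive. The words $u_i$ are the \emph{gaps}, and $u_0,u_k$ are the \emph{outer gaps}. Vectors are compared entrywise, and a number used as a vector stands for the constant vector.

For $k\ge1$, a \emph{$k$-anchor} is a word $W$ that contains each letter at least three times and for which $W\dn$ has no order embedding into the set of words with at most $4k-3$ blocks. Lemma~\ref{lem:anchor} will show that every word containing each letter at least three times is a $1$-anchor, and that
\[ W_k=(c_1^{4k}\cdots c_s^{4k})^{2k} \]
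is a $k$-anchor.

\begin{thm}\label{thm:pattern}
Let $P$ be a pattern with at most $k$ stars such that some $k$-anchor is a subword of both outer gaps. There are $N\ge1$ and a nonempty upward closed language $K$, disjoint from
\[ Z=[\{P(n)\mid n\ge N\}], \]
such that the following are equivalent for all $p\ge0$ and $R\subseteq Z\times(A^*)^p$.
\begin{enumerate}
\item $(K\times(A^*)^p)\cup R$ is purely definable.
\item $R$ is invariant and definable with constants.
\end{enumerate}
If $p=0$ or $|A|\ge3$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $R$ is invariant and recursively enumerable.
\end{enumerate}
\end{thm}

The language $K$ is regular by Higman's lemma~\cite{Higman}, and it does not depend on $R$. Some assumption on the outer gaps is necessary. For instance, if $u_0=\varepsilon$, then a purely definable language that contains $P(n)$ also contains the instance $a_1P(n)$ of $P$.

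The case of one star answers the question from~\cite{BGTZ}.

\begin{cor}\label{cor:degrees}
Let $a\in A$, and let $W$ contain each letter at least three times and neither begin nor end with $a$. There are $N\in\N$ and a regular language $K$ such that, for every recursively enumerable $S\subseteq\N$, the language
\[ L_S=K\cup[\{Wa^{N+n}W\mid n\in S\}] \]
is purely definable. If $S\notin\{\emptyset,\N\}$, then $L_S$ is many-one equivalent to $S$. In particular, there are purely definable undecidable languages.
\end{cor}

\begin{cor}\label{cor:equivalence}
Deciding whether two existential formulas with one free variable are equivalent in $(A^*,\sub)$ is $\Pi^0_2$-complete.
\end{cor}

\subsection*{Expressiveness of Boolean combinations}
For the Boolean closure of the fragment, it suffices to pad with a prefix and a suffix. Write $u^{-1}Lv^{-1}=\{w\mid uwv\in L\}$.

\begin{thm}\label{thm:boolean}
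For a language $L\subseteq A^*$, the following are equivalent.
\begin{enumerate}
\item $L=u^{-1}L'v^{-1}$ for words $u,v$ and a Boolean combination $L'$ of purely definable languages.
\item $L$ is a Boolean combination of recursively enumerable languages, and $L$ or $A^*\setminus L$ is alternation-bounded.
\end{enumerate}
\end{thm}

\subsection*{Expressiveness with one constant}

\begin{thm}\label{thm:single}
Let $W$ contain each letter at least three times. A relation is existentially definable in $(A^*,\sub,W)$ if and only if it is definable with constants and is preserved by the automorphisms that fix $W$. This equivalence fails for every word $W$ whose first letter occurs exactly twice.
\end{thm}

\section{Recovering the constants from a free variable}\label{sec:proof}

This section proves Theorem~\ref{thm:pattern}.

\subsection*{Notation}
A \emph{matching} of $z$ into $z'$ is a strictly increasing, letter-preserving map from the positions of $z$ to those of $z'$. The \emph{skeleton} of a word is the sequence of the letters of its blocks. A matching never sends letters of two different blocks of $z$ into one block of $z'$. This gives two facts that we use repeatedly.
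\begin{description}
\item[(B1)] If $z\sub z'$, then $z$ has at most as many blocks as $z'$. If the numbers are equal, then so are the skeletons.
\item[(B2)] If $z$ and $z'$ have the same skeleton, then $z\sub z'$ holds if and only if each block of $z$ is at most as long as the corresponding block of $z'$.
\end{description}

Let $A^{\le N}$ be the set of words of length at most $N$. An \emph{$N$-map} is an order embedding $f\colon A^{\le N}\to A^*$. Since $f$ maps strict chains to strict chains, we have $|f(z)|\ge|z|$, and $|f(z')|-|f(z)|\ge|z'|-|z|$ whenever $z\sub z'$. We call $z$ \emph{tight} for $f$ if $|f(z)|=|z|$. By these inequalities, subwords of tight words are tight.

For a pattern $P$, let $P\dn$ be the union of all sets $P(n)\dn$. An $N$-map \emph{respects} $P$ if it sends $P\dn\cap A^{\le N}$ into $P\dn$.

\subsection*{Basic relations}
We use the following published results.
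\begin{description}
\item[(D1)] Concatenation, the relations $|u|_a=|v|_b$ for $a,b\in A$, and addition and multiplication of exponents on $a^*$ are definable with constants~\cite[Theorem~III.3 and its proof]{HSZ}. Here $|u|_a$ counts the occurrences of $a$ in $u$. Since recursively enumerable sets are Diophantine~\cite{Mat}, it follows that
\[ \{(a^{n_1},\dots,a^{n_k})\mid n\in S\}\quad\text{and}\quad\{P(n)\mid n\in S\} \]
are definable with constants, for every recursively enumerable $S\subseteq\N^k$ and every pattern $P$ with $k$ stars.
\item[(D2)] If $|A|\ge3$, then every recursively enumerable relation is definable with constants~\cite[Theorem~2.1]{BGTZ}.
\end{description}

\subsection*{Overview}
Step~I shows that a map for which an anchor is tight acts as an automorphism on short words. Step~II introduces faces, and Step~III shows that a map respecting $P$ permutes them. Step~IV deduces that the anchor is tight for every such map. Step~V writes down the formulas.

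\subsection*{Step I: One tight word suffices}
The proof of the next lemma moves an $a$ across a $b$, as does the successor formula in~\cite{HSZ}.

\begin{lem}\label{lem:tight}
Let $W$ contain each letter at least three times, and let $m\in\N$. For all sufficiently large $N$, every $N$-map for which $W$ is tight agrees on $A^{\le m}$ with an automorphism of $(A^*,\sub)$.
\end{lem}

\begin{proof}
Let $\ell\ge3$ and $N\ge\max(|W|,2\ell)$, and let $f$ be an $N$-map for which $W$ is tight. We first prove that all words in $A^{\le\ell}$ are tight. Composing $f$ with an automorphism does not affect tightness.

The letters are tight, so $f$ permutes $A$, and we may assume that it fixes each letter. Then $z$ and $f(z)$ contain the same letters. In particular, $f$ fixes each tight power of a letter.

We show by induction on $n=3,\dots,\ell+1$ that $c^n$ is tight for all $c\in A$. The case $n=3$ holds by the assumption on $W$. If the statement holds for $n$, then $c^j\sub z$ is equivalent to $c^j\sub f(z)$ for all $j\le n$. Hence
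\begin{equation}\label{eq:count}
|z|_c<n\quad\Longrightarrow\quad|f(z)|_c=|z|_c.
\end{equation}

Suppose that the statement holds for some $n\le\ell$, and fix letters $a\ne b$. By~\eqref{eq:count}, $f$ permutes $\{ab,ba\}$. After composing with reversal if necessary, we may assume that it fixes both words. For $i<n$, the word $a^ibb$ is determined by its letter counts and by avoiding $ba$, so it is fixed. Likewise $bba^i$ is fixed. The word $baab$ is determined by its letter counts and by avoiding $abb$ and $bba$, so it is fixed too. Now consider
\[ z=a^{n-1}ba^{n-1}\quad\sub\quad z'=a^{n-2}baba^{n-1}. \]
By~\eqref{eq:count}, we have $f(z')=a^iba^jba^l$ for some $i,j,l$. As $z'$ avoids the fixed words $a^{n-1}bb$ and $baab$, we get $i\le n-2$ and $j\le1$. The word $f(z)\sub f(z')$ contains exactly one $b$, so at most $n-1$ letters precede this $b$. By the mirror argument, at most $n-1$ letters follow it. Thus $z$ is tight, and so is its subword $a^{2n-2}$. Since $2n-2\ge n+1$, the induction is complete.

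Applying~\eqref{eq:count} with $n=\ell+1$ shows that all words in $A^{\le\ell}$ are tight. So the original map $f$ restricts to an automorphism of the finite poset $A^{\le\ell}$.

It remains to find $\ell\ge\max(m,3)$ such that every automorphism of $A^{\le\ell}$ agrees on $A^{\le m}$ with an automorphism of $A^*$. Automorphisms of $A^{\le\ell}$ preserve length, so they restrict to each smaller $A^{\le\ell'}$. If no suitable $\ell$ existed, the counterexamples would form an infinite, finitely branching forest with finitely many roots under restriction. By K\"onig's lemma it would have an infinite branch. The union of this branch would be an automorphism of $A^*$ extending a counterexample, which is impossible.
\end{proof}

\subsection*{Step II: Grids and faces}
The following lemma is the standard argument that a product of $k$ chains has order dimension $k$, in the style of~\cite{DM}. We also record what happens in the extremal case.

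\begin{lem}\label{lem:grid}
Let $C=\{t,\dots,t'\}^k$ with $t<t'$, and let $g\colon C\to\N^e$ be an order embedding. Then $e\ge k$. If $e=k$, there is a permutation $\sigma$ of $\{1,\dots,k\}$ such that $n_i<n'_i$ implies $g(n)_{\sigma(i)}<g(n')_{\sigma(i)}$, for all $n,n'\in C$ and all $i$.
\end{lem}

\begin{proof}
For $1\le i\le k$ and $t<q\le t'$, let $y^{i,q}$ have entry $q$ at position $i$ and $t$ elsewhere. Let $w^{i,q}$ have entry $q-1$ at position $i$ and $t'$ elsewhere. Since $y^{i,q}\not\le w^{i,q}$, there is a coordinate $j=j(i,q)$ with $g(y^{i,q})_j>g(w^{i,q})_j$.

For $i\ne i'$, we have $y^{i,q}\le w^{i',q'}$ and $y^{i',q'}\le w^{i,q}$. So $j(i,q)=j(i',q')=j$ would yield
\[ g(y^{i,q})_j>g(w^{i,q})_j\ge g(y^{i',q'})_j>g(w^{i',q'})_j\ge g(y^{i,q})_j. \]
Hence the $k$ nonempty sets $\{j(i,q)\mid t<q\le t'\}$ are pairwise disjoint, and $e\ge k$. If $e=k$, each of them is a singleton $\{\sigma(i)\}$. If $n_i<n'_i=q$, then $n\le w^{i,q}$ and $y^{i,q}\le n'$, which gives the last claim.
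\end{proof}

\begin{lem}\label{lem:anchor}
Every word containing each letter at least three times is a $1$-anchor. The word $W_k$ is a $k$-anchor.
\end{lem}

\begin{proof}
Let $W$ contain two different letters $a$ and $b$. These are incomparable and have the common upper bound $W$. Among words with at most one block, any two with a common upper bound are comparable. This proves the first statement.

For the second, put $r=4k-3$. For $n\in\{1,\dots,r+1\}^{r+1}$, let $V(n)\sub W_k$ consist of the first $r+1$ blocks of $W_k$, shortened to the lengths given by $n$. Suppose that $h$ is an order embedding of $W_k\dn$ into the words with at most $r$ blocks. The $r+1$ words $h(V(t))$, for $t=1,\dots,r+1$, are nonempty and form a chain. By (B1), two consecutive ones have equally many blocks, say those for $t$ and $t+1$. Then all words $h(V(n))$ with $n\in\{t,t+1\}^{r+1}$ have the same skeleton. By (B2), their block lengths define an order embedding of $\{t,t+1\}^{r+1}$ into $\N^e$ for some $e\le r$. This contradicts Lemma~\ref{lem:grid}.
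\end{proof}

For the rest of Step~II and for Step~III, fix a pattern $P=u_0a_1^*u_1\cdots a_k^*u_k$ with $k\ge1$, and put $\gamma=|u_0\cdots u_k|$. A \emph{face} of $P$ is a pattern
\[ Q=v_0a_1^*v_1\cdots a_k^*v_k\qquad\text{with $v_i\sub u_i$ for all $i$.} \]
We write $Q\le Q'$ if each gap of $Q$ is a subword of the corresponding gap of $Q'$. The faces form a finite poset $T$ with greatest element $P$. A block is \emph{long} if its length exceeds $\gamma$.

\begin{lem}\label{lem:faces}
Let $Q'\in T$, $m\in\N^k$, and $z\sub Q'(m)$. Then $z$ has at most $k$ long blocks. If it has exactly $k$, then $z=Q(n)$ for a face $Q\le Q'$ and a vector $n$ with $\gamma+1\le n\le m+\gamma$.
\end{lem}

\begin{proof}
Fix a matching of $z$ into $Q'(m)$. The starred factors $a_i^{m_i}$ contain all but at most $\gamma$ letters of $Q'(m)$, so the image of each long block meets one of them. No starred factor is met by two different blocks of $z$. This gives the bound $k$.

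If the bound is attained, then the $i$-th long block meets the $i$-th starred factor and no other, and the remaining blocks meet none. So the $i$-th long block is $a_i^{n_i}$ with $n_i\le m_i+\gamma$. The parts of $z$ before, between, and after the long blocks are matched into the corresponding gaps of $Q'$.
\end{proof}

If $n\ge\gamma+1$, then the long blocks of $Q(n)$ are exactly the starred ones, so the word $Q(n)$ determines both $Q$ and $n$. For faces $Q,Q'$ and $n\ge\gamma+1$, we therefore have
\begin{equation}\label{eq:faces}
Q\le Q'\text{ and }n\le m\quad\Longrightarrow\quad Q(n)\sub Q'(m)\quad\Longrightarrow\quad Q\le Q'\text{ and }n\le m+\gamma.
\end{equation}

\subsection*{Step III: Permuting the faces}

\begin{lem}\label{lem:permute}
For every $\ell$ there is $N\ge\ell$ with the following property. For each $N$-map $f$ respecting $P$, there is a permutation $\pi$ of $T$ such that
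\[ f(Q\dn\cap A^{\le\ell})\subseteq\pi(Q)\dn\qquad\text{for all $Q\in T$.} \]
\end{lem}

\begin{proof}
The \emph{shape} of a word is obtained by replacing each long block $a^n$ by $a^*$. Words in $P\dn$ have at most $\gamma+k$ blocks, so they have finitely many shapes. By (B1) and (B2), if $z\sub z'\sub z''$ and $z,z''$ have the same shape, then $z'$ has this shape as well.

Let $q$ be the number of functions from $T$ to the shapes of words in $P\dn$. Put
\[ d=\gamma+1,\qquad t_j=\ell+d+2dj\quad(0\le j\le q),\qquad N=\gamma+kt_q. \]
Let $f$ be an $N$-map respecting $P$. Each $j$ determines the function that sends $Q$ to the shape of $f(Q(t_j))$. Two of these $q+1$ functions coincide, say those for $j<j'$. Put $t=t_j$ and $C=\{t,\dots,t+2d\}^k$. Then, for every face $Q$, the shape of $f(Q(n))$ is the same for all $n\in C$.

Let $g_Q(n)$ list the lengths of the long blocks of $f(Q(n))$. By (B2), $g_Q$ is an order embedding of $C$ into $\N^e$, where $e$ is the number of these blocks. Lemma~\ref{lem:faces} gives $e\le k$ and Lemma~\ref{lem:grid} gives $e\ge k$. So, again by Lemma~\ref{lem:faces}, there is a face $\pi(Q)$ with
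\[ f(Q(n))=\pi(Q)(g_Q(n))\qquad\text{for all $n\in C$.} \]
Every word in $Q\dn\cap A^{\le\ell}$ is a subword of $Q(t)$. This proves the required inclusion, and it remains to show that $\pi$ is injective.

Let $\sigma$ be the permutation that Lemma~\ref{lem:grid} provides for $g_P$, and define $h_Q(n)_i=g_Q(n)_{\sigma(i)}$ for every face $Q$. Applying~\eqref{eq:faces} to $f(Q(n))\sub f(P(n))$ yields $\pi(Q)\le\pi(P)$ and $h_Q(n)\le h_P(n)+\gamma$. By the choice of $\sigma$, increasing $n_i$ by one increases $h_P(n)_i$ by at least one, however the other entries of $n$ change. Hence, for $n,n'\in C$,
\begin{equation}\label{eq:dominate}
n'_i\ge n_i+d\quad\Longrightarrow\quad h_Q(n)_i<h_P(n')_i.
\end{equation}

Let $\lo$, $\md$, and $\hi$ be the constant vectors with entries $t$, $t+d$, and $t+2d$. We claim that every face $Q$ satisfies
\begin{equation}\label{eq:sandwich}
h_Q(\lo)\le h_P(\md)\le h_Q(\hi).
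\end{equation}
The first inequality follows from~\eqref{eq:dominate}. For the second, fix $i$. Let $y$ have entry $t+2d$ at position $i$ and $t$ elsewhere. Let $w$ have entry $t+d$ at position $i$ and $t+2d$ elsewhere. Since $y_i>w_i+\gamma$, we have $Q(y)\not\sub P(w)$ by~\eqref{eq:faces}, and thus $f(Q(y))\not\sub f(P(w))$. As $\pi(Q)\le\pi(P)$, some coordinate $l$ must satisfy $h_Q(y)_l>h_P(w)_l$. By~\eqref{eq:dominate}, this is only possible for $l=i$. Therefore
\[ h_Q(\hi)_i\ge h_Q(y)_i>h_P(w)_i\ge h_P(\md)_i, \]
which proves~\eqref{eq:sandwich}.

Now suppose $\pi(Q)=\pi(Q')$. By~\eqref{eq:sandwich}, we have $g_Q(\lo)\le g_{Q'}(\hi)$, so $f(Q(\lo))\sub f(Q'(\hi))$. Hence $Q(\lo)\sub Q'(\hi)$, and~\eqref{eq:faces} gives $Q\le Q'$. By symmetry, $Q=Q'$.
\end{proof}

\subsection*{Step IV: Rigidity}
We now confine the image of the anchor to a finite set.

\begin{lem}\label{lem:trap}
Let $P$ be a pattern with $k\ge1$ stars, and let the $k$-anchor $W$ be a subword of both outer gaps. There are faces $Q_1,Q_2$ such that
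\[ X=\{z\in Q_1\dn\cap Q_2\dn\mid\text{there is an order embedding of $W\dn$ into $z\dn$}\} \]
is finite and contains $W$.
\end{lem}

\begin{proof}
For $0<i<k$, let $v_i$ be empty if $a_i\ne a_{i+1}$, and let it be the first letter of $u_i$ otherwise. Put $M=a_1^*v_1\cdots v_{k-1}a_k^*$. Words in $M\dn$ have at most $2k-1$ blocks. Obtain $W'$ from $W$ by deleting all trailing letters $a_1$, and $W''$ from $W$ by deleting all leading letters $a_k$. Then $Q_1=W'M$ and $Q_2=MW''$ are faces, and $W\in X$.

Any $z\in X$ has factorizations $z=z_1z_2=z_3z_4$ with $z_1,z_4\sub W$ and $z_2,z_3\in M\dn$. If $|z|>2|W|$, then the prefix $z_3$ and the suffix $z_2$ overlap. In that case $z$ has at most $4k-3$ blocks, and so does each of its subwords. This is impossible because $W$ is a $k$-anchor. Hence $X\subseteq A^{\le2|W|}$.
\end{proof}

\begin{prop}[Rigidity]\label{prop:rigid}
Let $P$ be a pattern with at most $k$ stars, and let the $k$-anchor $W$ be a subword of both outer gaps. There is $N\ge|W|$ such that $W$ is tight for every $N$-map respecting $P$.
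\end{prop}

\begin{proof}
If $P=u_0$ has no star, take $N=|u_0|$. Then $f(u_0)\sub u_0$, so $u_0$ and its subword $W$ are tight. Otherwise we may assume that $P$ has exactly $k$ stars, since a $k$-anchor is a $k'$-anchor for $1\le k'\le k$. Take $Q_1,Q_2,X$ from Lemma~\ref{lem:trap}.

Suppose that no $N$ works. For each $\ell\ge|W|$, apply Lemma~\ref{lem:permute} to a counterexample and restrict it to $A^{\le\ell}$. This gives an $\ell$-map $f_\ell$ and a permutation $\pi_\ell$ of the faces such that
\[ |f_\ell(W)|>|W|\qquad\text{and}\qquad f_\ell(Q\dn\cap A^{\le\ell})\subseteq\pi_\ell(Q)\dn\quad\text{for all faces $Q$.} \]
Some permutation $\pi$ equals $\pi_\ell$ for infinitely many $\ell$. Let $r\ge1$ be its order. Among these values of $\ell$, choose $\ell_1,\dots,\ell_r$ successively so that $X\subseteq A^{\le\ell_1}$ and the image of $f_{\ell_i}$ lies in $A^{\le\ell_{i+1}}$ for $i<r$. Then
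\[ h=f_{\ell_r}\circ\cdots\circ f_{\ell_1} \]
is an $\ell_1$-map that sends $Q\dn\cap A^{\le\ell_1}$ into $Q\dn$ for every face $Q$.

For $z\in X$, we thus have $h(z)\in Q_1\dn\cap Q_2\dn$. Moreover, $h$ embeds $z\dn$ into $h(z)\dn$, so $h(z)\in X$. Being injective, $h$ permutes the finite set $X$. Since $h$ never decreases length, it preserves the length of every word in $X$. But $W\in X$ and $|h(W)|\ge|f_{\ell_1}(W)|>|W|$, a contradiction.
\end{proof}

\subsection*{Step V: The formulas}
Let $P$ be as in Theorem~\ref{thm:pattern}, with anchor $W$, and take $N$ from Proposition~\ref{prop:rigid}. Put $Z_0=\{P(n)\mid n\ge N\}$, so that $Z=[Z_0]$.

We use a variable $y_z$ for each word $z$. For $M\in\N$, let $\diag_M(\bar y)$ be the conjunction, over all $z,z'\in A^{\le M}$, of $y_z\sub y_{z'}$ if $z\sub z'$ and of $y_z\not\sub y_{z'}$ otherwise. Its solutions are exactly the $M$-maps $z\mapsto y_z$. Define
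\begin{align*}
\bel(x,\bar y)&=\bigwedge_{z\in P\dn\cap A^{\le N}}y_z\sub x,\\
\kappa(x)&=\exists\bar y\colon\ \diag_N(\bar y)\wedge\bel(x,\bar y)\wedge|y_W|>|W|.
\end{align*}
The last conjunct abbreviates the statement that there is a strict chain of $|W|+2$ subwords of $y_W$. So $\kappa$ is an existential formula without constants. Let $K$ be the language that it defines.

The language $K$ is upward closed, because $x$ occurs in $\kappa$ only as an upper bound. It is nonempty, because $z\mapsto c_1z$ is an $N$-map for which $W$ is not tight. If $x\in Z_0$, then every solution of $\diag_N\wedge\bel$ respects $P$. So $x\notin K$ by Proposition~\ref{prop:rigid}. As $K$ is invariant, it is disjoint from $Z$.

\begin{lem}\label{lem:transfer}
Let $\psi(x,\bar x)$ be an existential formula with constants of length at most $m$ that defines a relation $R_0\subseteq Z_0\times(A^*)^p$. Then $(K\times(A^*)^p)\cup[R_0]$ is purely definable. For fixed $P$ and $m$, a defining formula can be computed from $\psi$.
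\end{lem}

\begin{proof}
Choose $M\ge\max(N,m)$ large enough for Lemma~\ref{lem:tight} to apply to $W$ and $m$. Obtain $\psi'$ from $\psi$ by replacing each constant $w$ by $y_w$. We use the formula
\[ \kappa(x)\ \vee\ \exists\bar y\colon\ \diag_M(\bar y)\wedge\bel(x,\bar y)\wedge\psi'(x,\bar x,\bar y). \]
A tuple $(x,\bar x)\in R_0$ satisfies the second disjunct with $y_z=z$. Indeed, every word in $P\dn\cap A^{\le N}$ is a subword of every word in $Z_0$. By invariance, all tuples in $[R_0]$ satisfy the formula.

Conversely, suppose that the second disjunct holds for $(x,\bar x)$, witnessed by an $M$-map $f$. If $W$ is not tight for $f$, then the restriction of $f$ to $A^{\le N}$ shows that $x\in K$. If $W$ is tight, then $f$ agrees on $A^{\le m}$ with an automorphism $\alpha$. In that case $\alpha^{-1}(x,\bar x)$ satisfies $\psi$, so $(x,\bar x)\in[R_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
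Automorphisms map $Z_0$ to sets of the same form. So by (D1), both $Z_0$ and $Z$ are definable with constants.

Assume (1). Since $K\cap Z=\emptyset$, the relation $R$ is the intersection of a purely definable relation with $Z\times(A^*)^p$. This yields (2). Assume (2). Then $R_0=R\cap(Z_0\times(A^*)^p)$ is definable with constants and $[R_0]=R$, so Lemma~\ref{lem:transfer} yields (1).

Clearly (2) implies (3). The converse is (D2) if $|A|\ge3$. If $p=0$, it follows from (D1), because $R$ is then a finite union of sets $\{P'(n)\mid n\in S\}$, where $P'$ is a pattern and $S$ is recursively enumerable.
\end{proof}

\section{Which single constants suffice}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The two conditions on the relation are clearly necessary. For sufficiency, let $\psi(\bar x)$ define $R$ using constants of length at most $m$, where $m\ge|W|$. Choose $M$ as in Lemma~\ref{lem:tight}, and form $\psi'$ as in Lemma~\ref{lem:transfer}. Consider
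\[ \exists\bar y\colon\ \diag_M(\bar y)\wedge y_W=W\wedge\psi'(\bar x,\bar y). \]
The solutions of the first two conjuncts include the identity. Each of them agrees on $A^{\le m}$ with an automorphism that fixes $W$. Since these automorphisms preserve $R$, the formula defines $R$.

Now let $W$ begin with $a$ and contain exactly two $a$'s. Let $\delta(w)$ result from $w$ by doubling every $a$ except the first. Note that $w\sub\delta(w)$. We need three further properties.
\begin{enumerate}
\item \emph{If $z\sub w$, then $\delta(z)\sub\delta(w)$.} A matching sends an $a$ that is not the first in $z$ to an $a$ that is not the first in $w$.
\item \emph{If $\delta(z)\sub\delta(w)$, then $z\sub w$.} A block $a^j$ of $z$ becomes a block of length at least $2j-1$ in $\delta(z)$. Its image in $\delta(w)$ therefore involves copies of at least $j$ positions of $w$. Different blocks involve different positions of $w$, in the correct order.
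\item \emph{If $z\sub W$ and $z\sub\delta(w)$, then $z\sub w$.} This is clear if $z$ has at most one $a$. Otherwise $z$ has two $a$'s and begins with $a$. We may match its first letter with the first $a$ of $\delta(w)$, which is not doubled. Then no two letters of $z$ use copies of the same position of $w$.
\end{enumerate}
Put $f(w)=w$ if $w\sub W$, and $f(w)=\delta(w)$ otherwise. The properties above show that $f$ is an order embedding of $A^*$ into itself. It fixes $W$, so it preserves all existential formulas over $(A^*,\sub,W)$. Since $f(a^3)=a^5$, no such formula defines the finite invariant language $\{c^3\mid c\in A\}$.
\end{proof}

\section{Further consequences}\label{sec:consequences}

We begin with the upper bound needed for Theorems~\ref{thm:padding} and~\ref{thm:boolean}. It uses the familiar representation of a finite poset by $0/1$-vectors, which also underlies the decidability of the pure existential theory~\cite{Kuske,KS}.

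\begin{lem}\label{lem:upper}
If $\varphi(x)=\exists y_1\cdots\exists y_m\,\psi$ is satisfiable in $(A^*,\sub)$, where $\psi$ is quantifier-free, then $\varphi$ holds for every word with more than $m|A|$ blocks.
\end{lem}

\begin{proof}
Let $(w_0,\dots,w_m)$ satisfy $\psi$, where $w_0$ is the value of $x$. Put $\chi_{ij}=1$ if $w_i\sub w_j$, and $\chi_{ij}=0$ otherwise. A word $z$ with more than $m|A|$ blocks has $m+1$ blocks of one letter $a$, say of lengths $e_0,\dots,e_m\ge1$. Obtain $z_j$ from $z$ by changing the length of the $i$-th of these blocks to $e_i+\chi_{ij}-\chi_{i0}$, for every $i$. Then $z_0=z$.

All $z_j$ have the same sequence of letters other than $a$, and any matching must pair these letters in order. Hence $z_j\sub z_l$ holds if and only if $\chi_{ij}\le\chi_{il}$ for all $i$, that is, if and only if $w_j\sub w_l$. So $(z_0,\dots,z_m)$ satisfies $\psi$.
\end{proof}

For the next two proofs, given $k\ge1$, we put
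\[ u=c_1\cdots c_s\,W_k\,c_1c_2\qquad\text{and}\qquad v=c_1c_2\,W_k\,c_1c_1. \]
These words exclude all symmetries:
\begin{equation}\label{eq:asym}
\text{if $x$ and $\alpha(x)$ lie in $uA^*v$ for an automorphism $\alpha$, then $\alpha$ is the identity.}
\end{equation}
Indeed, if $\alpha$ is a morphism, it must fix the prefix $c_1\cdots c_s$. If $\alpha$ is an anti-morphism, then $\alpha(x)$ begins with two equal letters, which $u$ does not.

\begin{proof}[Proof of Theorem~\ref{thm:padding}]
Assume (1). Then $L$ is recursively enumerable. If $L$ is nonempty, then so is $L'$, and by Lemma~\ref{lem:upper}, $L'$ contains all words with sufficiently many blocks. The same holds for $L$, because $\tau(w)$ has at least as many blocks as $w$.

Assume (2). The empty language is purely definable. So let $L$ be recursively enumerable and contain all words with more than $r$ blocks, where $r\ge1$. Put $k=rs$ and $a_1\cdots a_k=(c_1\cdots c_s)^r$. Then $B=a_1^*\cdots a_k^*$ contains $A^*\setminus L$. Apply Theorem~\ref{thm:pattern} to the pattern $P=ua_1^*\cdots a_k^*v$ to obtain $N$, $K$, and $Z$. Fix a word $x_0\in K$.

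For $w\in B$, let $n(w)$ be the lexicographically largest vector $n$ with $w=a_1^{n_1}\cdots a_k^{n_k}$. Define
\[ \tau(w)=\begin{cases}P(n(w)+N)&\text{if $w\in B$,}\\ wx_0&\text{otherwise.}\end{cases} \]
The language $B$ is regular, and a finite automaton finds the factorization given by $n(w)$ greedily from left to right. So a finite-state transducer computes $\tau$. Clearly $w\sub\tau(w)$. The function $\tau$ is injective on $B$ and on its complement, and it maps these two sets into the disjoint sets $Z$ and $K$, respectively. Thus $\tau$ is a padding.

By Theorem~\ref{thm:pattern}, the language $L'=K\cup[\tau(L\cap B)]$ is purely definable. If $w\notin B$, then $w\in L$ and $\tau(w)\in L'$. If $w\in B$, then $\tau(w)\notin K$, and by~\eqref{eq:asym} and injectivity, $\tau(w)\in L'$ holds exactly when $w\in L$. Hence $L=\tau^{-1}(L')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
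Assume (1). By Lemma~\ref{lem:upper}, either all words with sufficiently many blocks belong to $L'$, or none does. This property passes to $L$. So does being a Boolean combination of recursively enumerable languages.

Assume (2). Quotients commute with Boolean operations. After complementing if necessary, we may thus assume $L\subseteq B$, where $B$ is the set of words with at most $k$ blocks for some $k\ge1$. Then $L$ is a Boolean combination of recursively enumerable subsets $E\subseteq B$, including $B$ itself. By~\eqref{eq:asym}, we have $E=u^{-1}[uEv]v^{-1}$. So it suffices to show that each $[uEv]$ is a Boolean combination of purely definable languages.

Call a pattern \emph{good} if it has at most $k$ stars and both outer gaps contain $W_k$ as a subword. For good $P$, let $N_P,K_P,Z_P$ be as in Theorem~\ref{thm:pattern}. We claim that finitely many of the sets $Z_P$ cover $uBv$.

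First, finitely many sets $\{P(n)\mid n\ge1\}$ with $P$ good cover $uBv$. Indeed, given $w\in B$, star those blocks of $uwv$ that contain the blocks of $w$. This absorbs at most the last letter of $u$ and the first letter of $v$, so the resulting pattern is good. It depends only on the skeleton of $w$.

Second, for good $P$, a word $P(n)$ with $n\ge1$ either lies in $Z_P$ or has some $n_i<N_P$. In the latter case, replace the $i$-th star by the fixed exponent $n_i$. This produces one of finitely many good patterns with fewer stars. Induction on the number of stars proves the claim.

Since the sets $Z_P$ are invariant, $[uEv]$ is a finite union of sets $R=[uEv]\cap Z_P$. Each such $R$ is invariant and recursively enumerable. By Theorem~\ref{thm:pattern}, both $K_P\cup R$ and $K_P$ are purely definable, and $R$ is their difference.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
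By Lemma~\ref{lem:anchor}, Theorem~\ref{thm:pattern} applies to $P=Wa^*W$. It shows that $L_S$ is purely definable. Automorphisms preserve length and $K\cap Z=\emptyset$, so $n\in S$ holds if and only if $Wa^{N+n}W\in L_S$.

For the converse reduction, note that $K$ and $Z$ are decidable. Map words in $K$ to a fixed element of $S$, and map $x\in Z$ to $|x|-2|W|-N$. Map all other words to a fixed number outside $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivalence}]
Equality of recursively enumerable sets is in $\Pi^0_2$. For hardness, keep the pattern $P=Wa^*W$ from the previous proof. Choose a recursively enumerable $U\subseteq\N^2$ for which $\{e\mid\forall n\colon(e,n)\in U\}$ is $\Pi^0_2$-complete.

By (D1), the relation $\{(Wa^{N+n}W,a^e)\mid(e,n)\in U\}$ is definable with constants. The condition $y=a^e$ can be written using $e$ concatenations with the constant $a$. So from $e$ we can compute an existential formula defining $\{Wa^{N+n}W\mid(e,n)\in U\}$ whose constants come from a fixed finite set. Lemma~\ref{lem:transfer} turns it into a formula without constants. This formula is equivalent to a fixed formula for $K\cup Z$ if and only if $(e,n)\in U$ for all $n$.
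\end{proof}

\section{Conclusion}

Although its satisfiability problem is in $\mathsf{NP}$, the pure existential fragment over two or more letters defines languages of every nontrivial recursively enumerable many-one degree. Up to padding, the only restriction on its nonempty languages, beyond recursive enumerability, is that they contain all words with many alternations.

We have not obtained a description of all purely definable languages without padding, or of all purely definable relations. A natural next question is whether the paddings in Theorem~\ref{thm:padding} can always be taken to be of the form $w\mapsto uwv$, as in Theorem~\ref{thm:boolean}. A proof along our lines would need a version of Proposition~\ref{prop:rigid} in which the target pattern has more stars than the source. Finally, our proof of that proposition gives no bound on $N$, and it would be interesting to find one.

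\begin{thebibliography}{9}

\bibitem{AJ}
P.~A. Abdulla and B.~Jonsson.
Verifying programs with unreliable channels.
\emph{Information and Computation} 127(2):91--101, 1996.

\bibitem{BGTZ}
P.~Baumann, M.~Ganardi, R.~S. Thinniyam, and G.~Zetzsche.
Existential definability over the subword ordering.
\emph{Logical Methods in Computer Science} 19(4):35, 2023. arXiv:2210.15642.

\bibitem{DM}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{American Journal of Mathematics} 63(3):600--610, 1941.

\bibitem{HSZ}
S.~Halfon, Ph.~Schnoebelen, and G.~Zetzsche.
Decidability, complexity, and expressiveness of first-order logic over the subword ordering.
In \emph{Proc.\ LICS 2017}. Extended version: arXiv:1701.07470.

\bibitem{Higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society} (3) 2:326--336, 1952.

\bibitem{KS}
P.~Karandikar and Ph.~Schnoebelen.
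Decidability in the logic of subsequences and supersequences.
In \emph{Proc.\ FSTTCS 2015}. arXiv:1510.03994.

\bibitem{KSY}
O.~V. Kudinov, V.~L. Selivanov, and L.~V. Yartseva.
Definability in the subword order.
In \emph{Proc.\ CiE 2010}.

\bibitem{Kuske}
D.~Kuske.
Theories of orders on the set of words.
\emph{RAIRO Theoretical Informatics and Applications} 40(1):53--74, 2006.

\bibitem{Mat}
Yu.~Matiyasevich.
\emph{Hilbert's Tenth Problem}.
MIT Press, 1993.

\end{thebibliography}

\end{document}
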